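\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{tikz}
\usepackage{hyperref}

\begin{document}

\title{Robust Paired Superfluidity of Spin-orbit Coupled Bosons\\ with Weak Spin-dependent Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we determine the phase diagram of two-dimensional spin-$1/2$ bosons with spin-orbit coupling when the spin-dependent interaction $g$ is weak. The superfluid of boson pairs left behind by molten stripes was predicted to have a critical temperature of order $\sqrt g$, and to tolerate an anisotropy of the spin-orbit coupling only of order $g$. We show that both are of order $1/\ln(1/g)$. The reason is a phase stiffness along the stripes, generated by the density interaction, that stays finite as $g\to0$. We obtain this stiffness in closed form and derive the asymptotic critical temperature, with its prefactor, for every anisotropy. The fractionalized vortices are coreless merons. For $g<0$ the paired phase is replaced by a normal fluid that breaks time reversal.
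\end{abstract}

\maketitle

Spin-orbit coupling (SOC) moves the dispersion minimum of a boson to nonzero momenta, and it can be engineered in cold atoms \cite{Lin}. Depending on the sign of the spin-dependent interaction $g$, the condensate is a plane wave or a stripe \cite{Wang,Wu}. Jian and Zhai \cite{JZ} predicted that in two dimensions, for nearly isotropic SOC, the stripes melt before superfluidity is lost and leave a superfluid of boson pairs. Pairing by another mechanism was found in the dilute limit \cite{GLG}. Later analytic work has focused on the plane wave \cite{Liao,Su,YLS}. Simulations have found stripes melting into a normal ``spin microemulsion'' \cite{McG}, and finite-size data have been taken to mean that isotropic SOC allows no superfluid at all \cite{KH}. To our knowledge, Ref.~\cite{JZ} is still the only quantitative theory of the paired phase born from stripes. It makes that phase look fragile, because its critical temperature vanishes as $\sqrt g$, and $g$ is very small for typical atoms. In this letter we show that this theory omits the dominant part of the stiffness, and that the paired phase is parametrically more stable.

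We consider bosons of mass $m$ and density $\rho$, with SOC strengths $\kappa$ along $\hat x$ and $\eta\kappa$ along $\hat y$ ($0\le\eta\le1$), and density interaction $g_n\gg|g|$. We set $\hbar=k_B=1$ and define
\begin{equation}
\delta=1-\eta^2,\qquad \lambda=\frac{mg_n\rho}{\kappa^2},\qquad L=\ln\frac{g_n}{|g|}.\nonumber
\end{equation}
Our results for $g\to0$ at fixed $\lambda>0$ are the following.

{\bf (1)} The superfluid stiffness along the stripes tends to $s\rho/m$, with
\begin{equation}
s=\delta+\frac{\eta^2\lambda}{2(1+\lambda)}.\label{s}
\end{equation}
In Ref.~\cite{JZ} the last term is $\eta^2/\alpha^2$, with $\alpha^2=1+2\kappa^2/(m\rho g)$, and vanishes with $g$. For $\lambda=\eta=1$ and $g/g_n=10^{-3}$, Eq.~(\ref{s}) is about $500$ times larger.

{\bf (2)} For $g>0$ and any anisotropy, superfluidity is lost at
\begin{equation}
T_c=\frac{\pi\rho\sqrt s}{mL}\,F(r)\left[1+O\!\left(\frac{\ln L}{L}\right)\right],\quad r=\sqrt{\frac{\delta}{s}}.\label{Tc}
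\end{equation}
The function $F$, given in Eq.~(\ref{F}), lies between $F(0)=1$ and $F(1)=2$. For isotropic SOC this replaces the value $\pi\rho/(8m\alpha)\propto\sqrt g$ of Ref.~\cite{JZ}.

{\bf (3)} A paired superfluid lies below $T_c$ whenever $\delta\ll s/L$, whereas Ref.~\cite{JZ} requires $\delta\lesssim m\rho g/(16\kappa^2)$. Its lower boundary is Eq.~(\ref{melt}). For $g<0$ the same region is occupied by a spin-polarized normal fluid.

Several ingredients come from earlier work. Paired phases of molten stripes also occur in superconductors \cite{BFK,RV}. The degeneracy of plane wave and stripe at $g=0$ is known \cite{Wu,Barnett,Xu}, as is the matrix form of the spinor used below \cite{Kawakami}. Logarithmically small transition temperatures are familiar in weakly anisotropic magnets \cite{Khokhlachev,NP,PV}, and the sigma model that we arrive at also describes spiral spin chains \cite{RaoSen,Allen}.

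We use the model of Ref.~\cite{JZ}, with energy density
\begin{align}
\mathcal E={}&\psi^\dagger\frac{{\bf p}^2-2\kappa(\sigma_xp_x+\eta\sigma_yp_y)+\kappa^2}{2m}\psi\nonumber\\
&+\frac{g_n}{2}n^2-\frac g2S_z^2 .\label{model}
\end{align}
Here $\psi=(\psi_0,\psi_1)^T$, $n=\psi^\dagger\psi$ and ${\bf S}=\psi^\dagger\bm\sigma\psi$, and $g_n$ is $2g_0+g$ in the notation of that paper. As in Refs.~\cite{JZ,KH}, $\psi$ is a classical thermal field. It has a fixed short-distance cutoff, and $\rho$ is the quasi-condensate density. At all temperatures of interest $t\equiv mT/\rho$ is at most of order $1/L$, so $1/L$ is our small parameter.

We combine the spinor and its time reverse into an SU(2) matrix,
\begin{equation}
U=\frac1{\sqrt n}\begin{pmatrix}\psi_0&-\psi_1^*\\ \psi_1&\psi_0^*\end{pmatrix},\qquad \partial_\mu U=i\,\bm\omega_\mu\!\cdot\!\bm\sigma\,U .\nonumber
\end{equation}
Since $|\partial_\mu\psi|^2=(\partial_\mu\sqrt n)^2+n|\bm\omega_\mu|^2$ and ${\rm Re}\,\psi^\dagger\sigma_ap_\mu\psi=n\omega_\mu^a$, Eq.~(\ref{model}) is equivalent to
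\begin{align}
\mathcal E={}&\frac{n}{2m}\left[|\bm\omega_x-\kappa{\bf e}_x|^2+|\bm\omega_y|^2-2\eta\kappa\,\omega_y^y\right]\nonumber\\
&+\frac{(\nabla\sqrt n)^2}{2m}+\frac{g_n}{2}n^2-\frac g2S_z^2 .\label{exact}
\end{align}
Only the last term changes under $U\to UV$ with a constant $V\in{\rm SU(2)}$. The ground states at $g=0$ are $n=\rho$ and $U=e^{i\kappa x\sigma_x}W$, with $W$ any constant element of SU(2). The symmetry rotates the unit vector ${\bf N}$ defined by $U^\dagger\sigma_xU={\bf N}\cdot\bm\sigma$, that is,
\begin{equation}
N_1+iN_2=\frac{\psi_0^2-\psi_1^2}{n},\qquad N_3=\frac{S_x}{n}.\label{N}
\end{equation}
Thus the pair field and the spin polarization are components of one vector. Its poles are the two plane waves. Its equator contains the stripes $W=e^{iu\sigma_x}e^{i\theta\sigma_z}$, for which $\psi=\sqrt\rho\,e^{i\theta}(\cos(\kappa x+u),\,i\sin(\kappa x+u))^T$ and $N_1+iN_2=e^{2i\theta}$.

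We now let $W$ vary slowly, and write $\partial_\mu W=i\,{\bf b}_\mu\!\cdot\!\bm\sigma\,W$ and $A_\mu=b_\mu^x$. The other two components of ${\bf b}_\mu$ obey $4|{\bf b}_\mu^\perp|^2=(\partial_\mu{\bf N})^2$. Eliminating the massive modes, as detailed in the Appendix, gives
\begin{equation}
\mathcal H_{\rm eff}=\sum_{\mu=x,y}\left[\frac{J_\mu}{8}(\partial_\mu{\bf N})^2+\frac{B_\mu}{2}A_\mu^2\right]+\frac{g\rho^2}{4}N_3^2,\label{Heff}
\end{equation}
\begin{equation}
J_x=B_x=\frac\rho m,\qquad J_y=\frac{s\rho}{m},\qquad B_y=\frac{\delta\rho}{m}.\nonumber
\end{equation}
For $\delta\to0$ one must also keep the bending energy $\rho(\partial_yA_y)^2/(8m\kappa^2)$. On the equator ${\bf A}=\nabla u$ and $(\partial_\mu{\bf N})^2=4(\partial_\mu\theta)^2$. Hence $J_\mu$ is the superfluid stiffness and $B_\mu$ the stiffness of the stripes, which is result (1). We write $J=\sqrt{J_xJ_y}$ and $B=\sqrt{B_xB_y}$.

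The difference from Ref.~\cite{JZ} has a simple origin. A flow along the stripes rotates the spinors of the two counterpropagating waves by a relative angle $\xi$. They are then no longer orthogonal, and the density becomes $\rho[1+\sin(\xi/2)\sin(2\kappa x+2u)]$. This costs an energy $g_n\rho^2\xi^2/16$. Reference~\cite{JZ} dropped this term together with the density fluctuations, and kept only the much smaller $g\rho^2\xi^2/16$. Restoring it replaces $g$ by $g+g_n$ in $\alpha$, and reproduces Eq.~(\ref{s}) to first order in $\lambda$. Nor is the effect limited to small $g$. In the Appendix we solve the incompressible case for every $g$ at which stripes exist, and find $J_y\ge(1-\eta^2/2)\rho/m$.

The topological defects follow from the identity $\partial_x{\bf b}_y-\partial_y{\bf b}_x=-2{\bf b}_x\times{\bf b}_y$, whose $x$ component is a Mermin-Ho relation \cite{MH},
\begin{equation}
f\equiv\partial_xA_y-\partial_yA_x=-\tfrac12\,{\bf N}\cdot(\partial_x{\bf N}\times\partial_y{\bf N}).\label{MH}
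\end{equation}
A skyrmion of ${\bf N}$ winds $u$ by $2\pi$, so it is a double dislocation. A meron, which covers half of the sphere, winds both $\theta$ and $u$ by $\pm\pi$. It is the half vortex bound to a dislocation of Ref.~\cite{JZ}. Its core is a patch of plane wave, with $S_x=\pm n$ and no density hole. We now treat the different cases in turn.

{\it Stripe Phase with Isotropic SOC:} For $\eta=1$ we have $B_y=0$. The field ${\bf A}$ enters quadratically and can be integrated out subject to Eq.~(\ref{MH}). This leaves
\begin{equation}
\frac{\rho}{2m}\int\frac{d^2q}{(2\pi)^2}\,\frac{q_y^2\,|f_{\bf q}|^2}{4\kappa^2q_x^2+q_y^4}.\label{kernel}
\end{equation}
The integral of the kernel over $q_x/2\pi$ is $1/(4\kappa)$. A texture of size $\ell$ therefore costs an extra energy of order $\rho/(m\kappa\ell)$, and Eq.~(\ref{kernel}) is irrelevant. Fluctuations of the stripe direction are harmless too, as shown in the Appendix. Skyrmions have finite energy, so the stripes are molten at any $T>0$, as found in Refs.~\cite{TN,JZ}.

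After rescaling $y$, what remains is an O(3) sigma model with stiffness $J/4$ and a weak easy-plane term. With $l=\ln(\kappa\ell)$ and $\tilde t=4T/J$, its flow is \cite{Polyakov,BZJ,NP}
\begin{equation}
\frac{d\tilde t}{dl}=\frac{\tilde t^2}{2\pi}+\frac{\tilde t^3}{4\pi^2},\qquad \frac{d\ln g}{dl}=2-\frac{3\tilde t}{2\pi}.\label{O3}
\end{equation}
At leading order $dJ/dl=-2T/\pi$. The easy-plane term freezes $N_3$ at $l_g=L/2+O(\ln L)$. Beyond that scale the pair phase $2\theta$ is an $XY$ field, with
\begin{equation}
J_*=\frac{\rho\sqrt s}{m}-\frac{TL}{\pi}=\frac{\rho\sqrt s}{m}(1-X),\qquad X=\frac T{T_c}.\label{Jstar}
\end{equation}
Half vortices are dilute and bound when $J_*\gg T$, the Kosterlitz-Thouless (KT) threshold being $J_*=8T/\pi$ \cite{NK}. This holds for $1-X\gg1/L$, and there the whole flow stays at weak coupling. The pair field is thus quasi-ordered, while $\psi\propto e^{i\theta\pm iu}$ is short ranged. For $X>1$, strong coupling is reached while the easy-plane term is still negligible, and ${\bf N}$ is disordered \cite{Polyakov}.

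Equation~(\ref{O3}) also fixes the first correction to $T_c$. The coupling $\tilde t$ reaches unity at $e^l\sim\tilde t_0e^{2\pi/\tilde t_0}$, where $g$ has grown to $ge^{2l}\tilde t_0^3$. The transition occurs when this, multiplied by $\rho^2/\kappa^2$, is of order $T$. Hence
\begin{equation}
T_c=\frac{\pi\rho}{m}\sqrt{\frac{\lambda}{2(1+\lambda)}}\;\frac{1}{L+4\ln L+O(1)}.\label{Tciso}
\end{equation}

{\it Stripe Phase with Anisotropic SOC:} For $\eta<1$ all four stiffnesses flow together. Let $r_\mu=\sqrt{B_\mu/J_\mu}$ and $d\tau=T\,dl/(\pi J)$. At one loop,
\begin{equation}
\frac{d\ln B_\mu}{d\tau}=-r_\mu^2,\qquad \frac{d\ln J_\mu}{d\tau}=-2+\frac{2r_\mu\,r_xr_y}{r_x+r_y},\label{flow}
\end{equation}
starting from $r_x=1$ and $r_y=r$. Because ${\bf A}$ can be integrated out exactly, higher loops are suppressed by powers of $T/J$ even if $B$ is as small as $T$. We derive and solve Eq.~(\ref{flow}) in the Appendix. The stiffness $J$ collapses at $l_c=\pi\rho\sqrt s\,F(r)/(2mT)$, where
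\begin{align}
F(r)&=1+6r^2\int_0^1\frac{dv}{Q(v)},\label{F}\\
Q(v)&=1+4r+r^2-3(1-r^2)v^2+2(1-r)^2v^3.\nonumber
\end{align}
As before, order survives if $l_g<l_c$, which gives Eq.~(\ref{Tc}). For small $r$, $F\simeq1+\sqrt2\ln(1+\sqrt2)\,r$. For $\eta=0$ we have $r=s=1$, the model has O(4) symmetry at $g=0$, and $T_c\simeq2\pi\rho/(mL)$.

For $r\ll1$ and $1-X\gg r^2$, the stiffnesses at the scale $l_g$ are $J_*=(\rho\sqrt s/m)(1-X)$ and
\begin{equation}
B_*=\frac{\rho\sqrt\delta}{m}\sqrt{\frac{2(1-X)}{2-X}}.\label{Bstar}
\end{equation}
Thus fluctuations of ${\bf N}$ soften the stripes as $T_c$ is approached. Double dislocations have core energy of order $J_*\gg T$, so they are dilute, and they unbind at $B_*=2T/\pi$. The melting temperature $T_m=XT_c$ therefore obeys
\begin{equation}
\frac{2X^2(2-X)}{1-X}=(Lr)^2 .\label{melt}
\end{equation}
This line is drawn in Fig.~\ref{PD}. For $Lr\ll1$ it reduces to the estimate $T_m=\pi\rho\sqrt\delta/(2m)$ of Ref.~\cite{JZ}. For $Lr\lesssim1$, anharmonic elasticity \cite{GW} lowers $T_m$ further, so Eq.~(\ref{melt}) is an upper bound there (see the Appendix). For $Lr\gg1$ it is asymptotically exact, and gives
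\begin{equation}
\frac{T_c-T_m}{T_c}\simeq\frac{2s}{L^2\delta},\qquad \frac{s}{L^2}\ll\delta\ll\frac sL .\label{width}
\end{equation}
At melting $J_*/T\simeq2s/(\pi L\delta)$, so half vortices are still tightly bound as long as $\delta\ll s/L$. Between $T_m$ and $T_c$ the gas is then a paired superfluid. Its pair correlations decay with the exponent $2T/(\pi J_*)=2X/[L(1-X)]$. For $\delta\gg s/L$, by contrast, $B/J$ flows to one before $J$ falls to $T$. Stripe order and superfluidity then disappear together, to relative accuracy $1/L$.

\begin{figure}[tbp]
\begin{tikzpicture}[x=1cm,y=3cm]
\draw[->] (0,0)--(6.6,0) node[right]{$Lr$};
\draw[->] (0,0)--(0,1.28) node[above]{$T/T_c$};
\draw[thick] (0,1) node[left]{$1$}--(6.2,1);
\draw[thick] plot[domain=0:0.95,samples=80,variable=\X] ({\X*sqrt(2*(2-\X)/(1-\X))},{\X});
\foreach \a in {0,2,4,6} \draw (\a,0)--(\a,-0.025) node[below]{$\a$};
\node at (1.35,0.88){paired superfluid};
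\node at (4,0.4){stripe superfluid};
\node at (3.2,1.13){normal};
\end{tikzpicture}
\caption{Phase diagram for $g>0$ and $r\ll L^{-1/2}$. The curve is Eq.~(\ref{melt}), which is an upper bound on $T_m$ for $Lr\lesssim1$. For $g<0$ the lower phase is a plane-wave superfluid and the middle one is a polarized normal fluid.\label{PD}}
\end{figure}

{\it Plane Wave Phase:} For $g<0$ the flow up to $l_g$ is unchanged, but ${\bf N}$ then freezes at a pole. The one remaining soft field is the phase of the plane wave. Its gradient is $\pm{\bf A}$, its stiffness is $B_*$, and its vortices are the skyrmions. The KT transition therefore lies on the same line, Eq.~(\ref{melt}), while for $\eta<1$ the polarization $S_x$ survives up to $T_c$. In between, the gas is a normal fluid with broken time reversal. The KT temperature $\pi\rho\sqrt\delta/(2m)$ of Ref.~\cite{JZ} is a valid estimate only while it lies well below Eq.~(\ref{Tc}). A loss of superfluidity caused by Ising fluctuations has also been discussed in Ref.~\cite{YLS}.

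To leading order, then, the transition lines depend only on $|g|$. This is consistent with the simulations of Ref.~\cite{KH}, which saw no dependence on the sign of $g$ for $\eta<1$. The logarithmic dip of $T_c$ at $g=0$ requires samples larger than $e^{l_g}/\kappa$. For $\eta=1$ the paired phase is invisible in single-particle correlations, and should be sought in those of $\psi_0^2-\psi_1^2$. In experiment, Eq.~(\ref{s}) can be tested through the ratio $\sqrt s$ of the density sound velocities along and across the stripes, and the merons through their polarized cores.

Finally, we state the limits of these results. The stiffnesses are exact properties of the functional (\ref{model}). The temperatures come from a weak-coupling renormalization group controlled by $1/L$, and are not mathematical theorems. The absence of order above $T_c$ uses the standard result that these sigma models have a finite correlation length. We have not computed the $O(1)$ term in Eq.~(\ref{Tciso}), which matters numerically at realistic $L$, nor the coefficient of $s/L$ at which the paired phase ends. Quantum fluctuations break the SU(2) symmetry weakly \cite{Barnett} and shift the coefficient of $N_3^2$. When this shift is not negligible, $g$ should be read as the shifted value.

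\begin{widetext}

{\it Appendix:} Here we give the derivations used in the main text.

{\it A. Effective Hamiltonian.} We first check that $W$ contains all soft modes at $g=0$. This is clear for $\eta<1$, where the band has two minima. For $\eta=1$, symmetry lets us expand about the plane wave at $\kappa{\bf e}_x$. The second variation is a sum of nonnegative kinetic and density terms, so a zero mode must lie on the ring $|{\bf k}|=\kappa$ and leave the density unchanged. Its density wave could be cancelled only by a component at $2\kappa{\bf e}_x-{\bf k}$, which is off the ring unless ${\bf k}=\kappa{\bf e}_x$. Otherwise its spinor must be orthogonal to that of the condensate, which forces ${\bf k}=-\kappa{\bf e}_x$. These are the three modes of $W$.

Under $U\to e^{i\bm\epsilon\cdot\bm\sigma}U$, the currents change as
\begin{equation}
\bm\omega_\mu\to\bm\omega_\mu+\partial_\mu\bm\epsilon-2\bm\epsilon\times\bm\omega_\mu+2\bm\epsilon\times(\bm\epsilon\times\bm\omega_\mu)-\bm\epsilon\times\partial_\mu\bm\epsilon+O(\epsilon^3).\label{rot}
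\end{equation}
Take $U=e^{i\bm\epsilon\cdot\bm\sigma}e^{i\kappa x\sigma_x}W$ and $n=\rho+\tilde n$, where $\bm\epsilon$ and $\tilde n$ are of first order in the gradients of $W$. For $\bm\epsilon=0$ we have $\bm\omega_\mu=\kappa\delta_{\mu x}{\bf e}_x+\bm\beta_\mu$, where $\bm\beta_\mu$ is ${\bf b}_\mu$ rotated about ${\bf e}_x$ by $-2\kappa x$. So $\beta_\mu^x=A_\mu$, while $\beta_\mu^y$ and $\beta^z_\mu$ oscillate with wave number $2\kappa$, each with mean square $|{\bf b}_\mu^\perp|^2/2$.

To first order, $\bm\omega_x-\kappa{\bf e}_x=\bm\beta_x+D\bm\epsilon$, with $D=\partial_x+2\kappa\,{\bf e}_x\times$. The operator $D$ is antisymmetric and annihilates $\bm\beta_x$ at this order, so the cross term drops out. Inserting Eq.~(\ref{rot}) into Eq.~(\ref{exact}) and averaging over a period, we find at second order
\begin{equation}
2m\mathcal E=\rho\left(|{\bf b}_x|^2+|{\bf b}_y|^2+|D\bm\epsilon|^2\right)+\frac{(\partial_x\tilde n)^2}{4\rho}+mg_n\tilde n^2-2\eta\kappa\left[\tilde n\,\beta_y^y+2\rho\,\epsilon^x\beta_y^z-2\rho\,\epsilon^zA_y\right].
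\end{equation}
The last bracket drives a slow $\epsilon^z$, and parts of $\epsilon^x$ and $\tilde n$ that oscillate with wave number $2\kappa$. Their quadratic costs are $4\kappa^2\rho(\epsilon^z)^2$, $4\kappa^2\rho(\epsilon^x)^2$ and $\kappa^2(1+\lambda)\tilde n^2/\rho$. The minimum is at
\begin{equation}
\epsilon^z=-\frac{\eta A_y}{2\kappa},\qquad \epsilon^x=\frac{\eta\beta_y^z}{2\kappa},\qquad \tilde n=\frac{\eta\rho\,\beta_y^y}{\kappa(1+\lambda)} .
\end{equation}
These three responses lower $2m\mathcal E/\rho$ by $\eta^2A_y^2$, $\eta^2|{\bf b}_y^\perp|^2/2$ and $\eta^2|{\bf b}_y^\perp|^2/[2(1+\lambda)]$, respectively. Therefore
\begin{equation}
\mathcal E=\frac{\rho}{2m}\left[A_x^2+\delta A_y^2+|{\bf b}_x^\perp|^2+s\,|{\bf b}_y^\perp|^2\right],\qquad s=1-\frac{\eta^2}{2}-\frac{\eta^2}{2(1+\lambda)},
\end{equation}
which is Eq.~(\ref{s}). The term $(\partial_y\epsilon^z)^2$ in $|\bm\omega_y|^2$ gives the bending energy. The period average of $S_z^2$ is $\rho^2(1-N_3^2)/2$, which gives the last term of Eq.~(\ref{Heff}).

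As a check, $s$ can be read off from the static Bogoliubov problem of the plane wave, whose spectrum was studied in Ref.~\cite{Barnett}. Add an amplitude $\phi$ with spinor $(1,-1)/\sqrt2$ at momentum $(-\kappa,q)$. The SOC couples it to an amplitude $v_1$ with spinor $(1,1)/\sqrt2$ at the same momentum. The interaction couples $v_1$ to an amplitude $v_2$ with that spinor at $(3\kappa,-q)$. With suitable phases, and to order $q^2$,
\begin{equation}
2m\mathcal E=q^2\phi^2+4\kappa^2(v_1^2+v_2^2)+2\lambda\kappa^2(v_1+v_2)^2-4\eta\kappa q\,\phi\,v_1 .
\end{equation}
Minimizing over $v_1\pm v_2$ gives $sq^2\phi^2$, in agreement with Eq.~(\ref{Heff}).

{\it B. Stiffness at finite $g$.} Let $\lambda\to\infty$, so that $n=\rho$, and impose a flow along the stripes with $\psi=\sqrt\rho\,e^{iqy}(\cos\frac\Phi2,\,i\sin\frac\Phi2)^T$. The energy of the $x$-dependent factor is invariant under its conjugation followed by $\sigma_z$, so the linear response to $q$ stays within this form. With $\Omega^2=4mg\rho$, and up to a constant,
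\begin{equation}
\mathcal E=\frac{\rho}{8m}\left[\Phi'^2-4\kappa\Phi'+\Omega^2\sin^2\Phi+4q^2-8\eta\kappa q\sin\Phi\right].
\end{equation}
At $q=0$ this is Dzyaloshinskii's soliton lattice \cite{Dz}, $\Phi={\rm am}(\zeta,k)+\pi/2$ with $\zeta=\Omega x/k$. The optimal period obeys $\int_0^{2\pi}\Phi'd\Phi=4\pi\kappa$, or $\Omega/k=\pi\kappa/E$, where $E$ and $K$ denote the complete elliptic integrals of modulus $k$. A change $\chi$ of $\Phi$ adds to the bracket
\begin{equation}
\frac{\Omega^2}{k^2}\,\chi\left[-\partial_\zeta^2+k^2(2\,{\rm sn}^2\zeta-1)\right]\chi+8\eta\kappa q\,\chi\,{\rm sn}\,\zeta .
\end{equation}
The source ${\rm sn}\,\zeta$ is an eigenfunction of this Lam\'e operator with eigenvalue one, and its mean square is $(K-E)/(k^2K)$. Minimizing over $\chi$ gives
\begin{equation}
\frac{mJ_y}{\rho}=1-\eta^2\,\frac{4E^2}{\pi^2}\,\frac{K-E}{k^2K},\qquad \frac{mg\rho}{\kappa^2}=\left(\frac{\pi k}{2E}\right)^2,\qquad 0<k<1.
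\end{equation}
The stripe period diverges as $k\to1$, so this covers the whole stripe branch. The Cauchy-Schwarz inequality gives $4E^2/\pi^2\le1-k^2/2$. Also $(K-E)/(k^2K)\le1/(2-k^2)$, because
\begin{equation}
(2-k^2)E-2(1-k^2)K=3k^4\int_0^{\pi/2}\frac{\sin^2\varphi\cos^2\varphi}{\sqrt{1-k^2\sin^2\varphi}}\,d\varphi\ge0 .
\end{equation}
Hence $mJ_y/\rho\ge1-\eta^2/2$. Equality holds as $k\to0$, in agreement with Eq.~(\ref{s}) at $\lambda=\infty$.

{\it C. Flow equations.} At $g=0$, Eq.~(\ref{Heff}) is $\frac12\sum_\mu(J_\mu|{\bf b}_\mu^\perp|^2+B_\mu A_\mu^2)$. Write $W=e^{i\bm\epsilon\cdot\bm\sigma}W_0$ with $\bm\epsilon$ in a momentum shell, and apply Eq.~(\ref{rot}) to ${\bf b}_\mu$. The propagator is $T/\sum_\nu J_\nu q_\nu^2$ for $\epsilon^y$ and $\epsilon^z$, and $T/\sum_\nu B_\nu q_\nu^2$ for $\epsilon^x$. In particular $\langle(\epsilon^y)^2\rangle=\langle(\epsilon^z)^2\rangle=T\,dl/(2\pi J)=d\tau/2$.

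For a background ${\bf b}_\mu=\beta{\bf e}_x$ along one direction $\mu$, the quadratic terms that contain $\beta$ are
\begin{equation}
(2J_\mu-B_\mu)\,\beta\,(\epsilon^y\partial_\mu\epsilon^z-\epsilon^z\partial_\mu\epsilon^y)+2(J_\mu-B_\mu)\,\beta^2|\bm\epsilon^\perp|^2 .
\end{equation}
The first is a coupling to a constant gauge field. Completing the square leaves $-B_\mu^2\beta^2|\bm\epsilon^\perp|^2/(2J_\mu)$, so that $dB_\mu=-(B_\mu^2/J_\mu)\,d\tau$. For a background ${\bf b}_\mu=\beta{\bf e}_y$, the terms are, after an integration by parts,
\begin{equation}
2B_\mu\beta\,\epsilon^z\partial_\mu\epsilon^x+2(B_\mu-J_\mu)\,\beta^2(\epsilon^z)^2 .
\end{equation}
Taking the first term to second order and the second to first order gives $dJ_\mu/2=(B_\mu-J_\mu)\,d\tau-2B_\mu^2TI_\mu$, where
\begin{equation}
I_\mu=\int_{\rm shell}\frac{d^2q}{(2\pi)^2}\frac{q_\mu^2}{(\sum_\nu J_\nu q_\nu^2)(\sum_\nu B_\nu q_\nu^2)}=\frac{dl}{2\pi J\sqrt{J_\mu B_\mu}\,(r_x+r_y)} .
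\end{equation}
These two results are Eq.~(\ref{flow}). For $r_y=0$ they give the O(3) flow $dJ/dl=-2T/\pi$, and for $r_x=r_y=1$ the O(4) flow $dJ/dl=-T/\pi$.

{\it D. Solution of the flow.} In terms of $p=r_xr_y=B/J$ and $w=(r_x-r_y)^2$, Eq.~(\ref{flow}) implies
\begin{equation}
\frac{d\ln J}{d\tau}=p-2,\qquad \frac{d\ln B}{d\tau}=-p-\frac w2,\qquad \frac{d\ln(w/p)}{d\tau}=-3p-\frac w2 .\label{closed}
\end{equation}
Introduce a parameter $v$ by $dv/d\tau=-pv$ and $v(0)=1$, and let
\begin{equation}
R(v)=Q-\tfrac12vQ'=1+4r+r^2-(1-r)^2v^3 .
\end{equation}
With $J_0=\rho\sqrt s/m$ and $B_0=rJ_0$, direct substitution shows that Eq.~(\ref{closed}) is solved by
\begin{equation}
J=J_0\frac{6r^2v}{Q},\qquad B=B_0\frac{6rv}{R},\qquad p=\frac QR,\qquad \frac wp=\frac{6(1-r)^2v^3}{R}.\label{sol}
\end{equation}
The initial conditions hold because $Q(1)=6r^2$ and $R(1)=6r$. For $0<r\le1$, $Q$ is nonincreasing on $[0,1]$ and $0<Q\le R$. So $0<p\le1$, and $p\to1$ as $v\to0$. Using $dl=(\pi/T)J\,d\tau$ and $2R/Q^2=(v/Q)'+1/Q$, we get
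\begin{equation}
l_c-l=\frac{\pi J_0}{2T}\,6r^2\left[\frac v{Q(v)}+\int_0^v\frac{dv'}{Q(v')}\right].\label{length}
\end{equation}
Setting $v=1$ and $l=0$ gives Eq.~(\ref{F}). Since $F=2\int_0^\infty(J/J_0)\,d\tau$ and $-2\le d\ln J/d\tau\le-1$, we have $1\le F\le2$. Equations~(\ref{sol}) and (\ref{length}) at $l=L/2$ give $J_*$ and $B_*$ for every anisotropy and every $T<T_c$.

For $r\ll1$, put $v=1-rz$ with $rz\ll1$. Then $Q\simeq3r^2(z^2+4z+2)$ and $R\simeq3r(z+2)$, and the integral in Eq.~(\ref{length}) is negligible. Hence $1-X=J_*/J_0=2/(z^2+4z+2)$ and $B_*/B_0=2/(z+2)$. Eliminating $z$ gives Eq.~(\ref{Bstar}).

{\it E. Nearly isotropic SOC.} When $B_y\to0$, the stripe angle $\varphi=A_y/\kappa$ is soft. It couples to ${\bf N}$ by rotating the axes of the tensor $J_\mu$, through a term $\varphi\,\partial_x{\bf N}\cdot\partial_y{\bf N}$. Its correlation at equal $x$ is
\begin{equation}
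\langle|\varphi_{q_y}|^2\rangle=\frac{t}{\kappa^2}\int\frac{dq_x}{2\pi}\frac{q_y^2}{q_x^2+q_y^4/(4\kappa^2)}=\frac t\kappa ,
\end{equation}
and anharmonic elasticity does not change this result \cite{GW}. The average of $\varphi$ over a region of size $\ell$ thus has a variance of at most $t/(\kappa\ell)$. Like Eq.~(\ref{kernel}), the coupling is irrelevant. It shifts $J$ by $O(T)$, which affects only the $O(1)$ term in Eq.~(\ref{Tciso}).

Beyond the dislocation spacing, which is exponentially large in $1/t$, the stripes act as a nematic with an exponentially large bend constant \cite{TN}. Over the $O(1/t)$ range of $l$ that remains up to $l_g$, the angle gains only an exponentially small variance. At still larger scales it wanders if $\eta=1$, and adds its own contribution to the pair exponent. This cannot destroy superfluidity for $1-X\gg1/L$. Whichever way the stripes point, the local stiffness is at least $s(1-X)\rho/m\gg T$, and Frank constants of at least order $\rho/m$ keep disclinations bound.

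Last, consider the effect of anharmonicity on the melting line. The stripe energy is
\begin{equation}
\frac\rho{2m}\left[\left(\partial_xu+\frac{(\partial_yu)^2}{2\kappa}\right)^2+\frac{(\partial_y^2u)^2}{4\kappa^2}+\delta(\partial_yu)^2\right].
\end{equation}
Rescaling $y$ by $1/(\kappa\sqrt\delta)$ and $x$ by $1/(\kappa\delta)$ shows that the only dimensionless coupling is $t/\sqrt\delta$. On the melting line this equals $\pi X/(Lr)$, so it is negligible for $Lr\gg1$. At any coupling, the first two terms are invariant under $u\to u(x,y-qx/\kappa)+qy-q^2x/(2\kappa)$, so $B_y=\delta\rho/m$ is unchanged at the equilibrium stripe period. The energy is quadratic in the mean of $\partial_xu$, so $B_x$ equals $\rho/m$ minus a nonnegative variance. For small $r$ the subsequent flow is $d(1/B_x)/d\tau=1/J_x$, which preserves this inequality. Hence $B_*$ can only be lowered, and Eq.~(\ref{melt}) bounds $T_m$ from above.

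\end{widetext}

\end{document}
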